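\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}

\title{A short variational proof that the Willmore term in De~Giorgi's phase-field functional vanishes in the $\Gamma$-limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
De Giorgi proposed in 1991 to approximate a multiple of the Willmore functional by integrating the squared first variation of the Allen-Cahn energy against the energy density. Bellettini, Freguglia and Picenni discovered that this multiple is zero. We give a short proof of their theorem. The recovery sequence is obtained by minimizing the Allen-Cahn energy plus a weighted $L^1$ distance from the target, so that its first variation is controlled by minimality and never has to be computed. The argument involves no curvature and no regularity theory, and it also covers potentials with degenerate wells.

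\vspace{3ex}
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 49J45, 49Q20.
\end{abstract}

\section{Introduction}

With the normalization adopted in \cite{BFP}, Conjecture~4 of De Giorgi's paper \cite{DG} reads as follows.

\begin{conjecture}
Let $n\ge2$, $\lambda>0$ and $W(u)=1-\cos u$. For $\eps>0$ and $\Omega\subset\R^n$ open, set
\[
\mathcal{DG}_\eps(u,\Omega):=\int_\Omega\left[\left(2\eps\Delta u-\frac{W'(u)}{\eps}\right)^2+\lambda\right]\left[\eps|\nabla u|^2+\frac{W(u)}{\eps}\right]dx
\]
on $W^{2,1}(\Omega)$, and $+\infty$ on the rest of $L^1(\Omega)$. There is $k\in\R$ such that, whenever $\partial E$ is a $C^2$ hypersurface with mean curvature $H$,
\[
\Gamma(L^1(\Omega))\text{-}\lim_{\eps\to0^+}\mathcal{DG}_\eps(2\pi\chi_E,\Omega)
=8\sqrt2\,\lambda\,\mathcal H^{n-1}(\partial E\cap\Omega)+k\int_{\partial E\cap\Omega}H^2\,d\mathcal H^{n-1}.
\]
\end{conjecture}

The question makes sense for any potential $W\ge0$ with two consecutive zeros $a<b$. We denote the Allen-Cahn energy density and the first variation by
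\[
e_\eps(u):=\eps|\nabla u|^2+\frac{W(u)}{\eps},\qquad v_\eps(u):=2\eps\Delta u-\frac{W'(u)}{\eps}.
\]
On the whole space De Giorgi's functional is then $\lambda E_\eps+G_\eps$, where
\begin{equation}\label{def:EG}
E_\eps(u):=\int_{\R^n}e_\eps(u)\,dx,\qquad G_\eps(u):=\int_{\R^n}v_\eps(u)^2\,e_\eps(u)\,dx.
\end{equation}
We also set
\[
\chi_E^{a,b}:=a+(b-a)\chi_E,\qquad \sigma:=2\int_a^b\sqrt{W(t)}\,dt.
\]
By the Modica-Mortola theorem \cite{MM,Mod}, the $\Gamma$-limit of $E_\eps$ at $\chi_E^{a,b}$ is $\sigma\Per(E)$, so the issue is the contribution of $G_\eps$.

For the quartic potential, Bellettini and Paolini \cite{BP} obtained an upper bound with some $k>0$. They also introduced the variant $\widehat G_\eps$ in which the factor $e_\eps(u)$ is replaced by $1/\eps$. This variant does approximate a positive multiple of the Willmore functional, as shown by R\"oger and Sch\"atzle \cite{RS} for $n=2,3$ and by Nagase and Tonegawa \cite{NT} for $n=2$.

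The original problem was settled by Bellettini, Freguglia and Picenni \cite{BFP}, who proved that $k=0$. They perturb the optimal one-dimensional profile through a family of nonlinear ODEs, with a parameter that is eventually set equal to the mean curvature. They establish global existence, exponential decay and $C^2$ dependence on the parameter for these profiles. They then compose the profiles with the signed distance, cut them off, expand $E_\eps$ and $G_\eps$ in a tubular neighborhood of $\partial E$, and optimize the perturbation.

\paragraph{}
In this note we prove the same theorem without any of these steps. Given an increasing function $\Phi$, we let $u_\eps$ minimize
\[
E_\eps(u)+\int_{\R^n}\big|\Phi(u)-\Phi(\chi_E^{a,b})\big|\,dx.
\]
Minimality gives $|v_\eps(u_\eps)|\le\Phi'(u_\eps)$, which removes the second derivatives from the problem. What is left is a first order quantity, and the Modica-Mortola argument shows that
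\[
\limsup_{\eps\to0^+}G_\eps(u_\eps)\le 2\Per(E)\int_a^b(\Phi')^2\sqrt W\,dt.
\]
To keep $u_\eps$ near $\chi_E^{a,b}$ the increment of $\Phi$ must be large. Since $\sqrt W$ vanishes at least linearly at the wells, a logarithm achieves this while making the last integral as small as we like.

The resulting recovery sequence is not explicit, unlike the one in \cite{BFP}. On the other hand no decay estimate is needed, so the hypothesis $W''(a),W''(b)>0$ of \cite{BFP} can be dropped. The separate result of \cite{BFP} on limit measures in radial symmetry is not discussed here.

The insight that the first variation should be placed where the energy density is small is due to \cite{BFP}, and Lemma~\ref{lemma:log} below is the counterpart of their final optimization. Improving a sequence by penalized minimization is the idea behind Ekeland's principle \cite{Eke} and, for the perimeter, behind the selection principle of Cicalese and Leonardi \cite{CL}; see also \cite{AFM}. Extracting finer information from the convergence of the total energies is a familiar device in phase transitions, as in \cite{LM}. Our choice of $\Phi$ is a version of the logarithmic cut-off which shows that points in the plane have zero capacity.

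\paragraph{}
Section~\ref{sec:prelim} contains the statement and two lemmas: the classical Modica-Mortola theorem and the choice of $\Phi$. The theorem is proved in Section~\ref{sec:proof}.

\section{Statement and preliminary lemmas}\label{sec:prelim}

\subsection{Assumptions on $W$ and main result}

Throughout the paper $n\ge2$, and $W\colon\R\to[0,+\infty)$ satisfies:
\begin{description}
\item[(W1)] $W$ is of class $C^2$;
\item[(W2)] for some $a<b$, $W$ vanishes at $a$ and $b$ and is positive in $(a,b)$.
\end{description}

\begin{theorem}\label{teo:main}
Assume (W1) and (W2). For every set $E\subset\R^n$ of finite perimeter there are functions $u_\eps\in C^\infty(\R^n)$ such that, as $\eps\to0^+$,
\[
\big\|u_\eps-\chi_E^{a,b}\big\|_{L^1(\R^n)}\to0,\qquad E_\eps(u_\eps)\to\sigma\Per(E),\qquad G_\eps(u_\eps)\to0.
\]
In particular $\lambda E_\eps(u_\eps)+G_\eps(u_\eps)\to\lambda\sigma\Per(E)$ for every $\lambda>0$.
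\end{theorem}

The main theorem of \cite{BFP} is this statement with $u_\eps\in C^2(\R^n)$, under the additional assumption that $W''(a)$ and $W''(b)$ are positive. As $G_\eps\ge0$, the matching $\Gamma$-$\liminf$ inequality is that of Modica and Mortola.

\subsection{The Modica-Mortola theorem}

We work in the class
\[
X:=\big\{u\in W^{1,2}_{\mathrm{loc}}(\R^n):\ a\le u\le b\big\}.
\]
The next lemma is classical \cite{MM,Mod} and concerns $E_\eps$ only. We recall its proof because we need it on the whole space and with a weight in the lower bound. The standard facts on $BV$ functions and perimeters that we use can be found in \cite{AFP,Mag}.

\begin{lemma}\label{lemma:MM}
Let $\eps_k\to0^+$ and $\{u_k\}\subset X$.
\begin{enumerate}[label=(\roman*)]
\item If $\sup_k E_{\eps_k}(u_k)<+\infty$, then a subsequence of $\{u_k\}$ converges almost everywhere, and hence in $L^1_{\mathrm{loc}}(\R^n)$, to $\chi_F^{a,b}$ for some set $F$ of finite perimeter.
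\item If $u_k\to\chi_F^{a,b}$ in $L^1_{\mathrm{loc}}(\R^n)$ and $f\colon[a,b]\to[0,+\infty)$ is continuous, then
\[
\liminf_{k\to+\infty}\int_{\R^n}f(u_k)\,e_{\eps_k}(u_k)\,dx\ge2\Per(F)\int_a^b f\sqrt W\,dt.
\]
In particular $\liminf_k E_{\eps_k}(u_k)\ge\sigma\Per(F)$.
\item For every set $F$ of finite perimeter there are $w_\eps\in X$ such that
\[
\lim_{\eps\to0^+}\big\|w_\eps-\chi_F^{a,b}\big\|_{L^1(\R^n)}=0,\qquad\limsup_{\eps\to0^+}E_\eps(w_\eps)\le\sigma\Per(F).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\Psi_f(t):=2\int_a^t f\sqrt W$. Since $2\sqrt{W(u)}\,|\nabla u|\le e_\eps(u)$, we have
\[
|\nabla(\Psi_f\circ u_k)|\le f(u_k)\,e_{\eps_k}(u_k).
\]
In (ii), $\Psi_f\circ u_k\to\Psi_f(b)\chi_F$ in $L^1_{\mathrm{loc}}$, and the claim is the lower semicontinuity of the total variation. In (i), $\Psi_1\circ u_k$ is bounded in $BV_{\mathrm{loc}}$ and $\Psi_1$ has a continuous inverse, so a subsequence of $\{u_k\}$ converges almost everywhere. The limit is of the form $\chi_F^{a,b}$ because $\int W(u_k)\,dx\to0$, and $\Per(F)<+\infty$ by (ii).

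In (iii), either $F$ or its complement has finite measure, and by symmetry we assume the former. Then $F$ can be approximated in $L^1$ and in perimeter by bounded smooth open sets, so by a diagonal argument we may suppose that $F$ is such a set. Let $p_\eps$ solve $p_\eps'=\sqrt{W(p_\eps)+\eps}$, $p_\eps(0)=a$, up to the time $T_\eps\le(b-a)/\sqrt\eps$ at which it reaches $b$, and let $p_\eps=b$ afterwards. Let $d$ be the distance from $\R^n\setminus F$. The function $w_\eps:=p_\eps(d/\eps)$ differs from $\chi_F^{a,b}$ only where $0<d<\eps T_\eps$, and $\eps T_\eps\to0$. By the coarea formula,
\[
E_\eps(w_\eps)\le\int_0^{T_\eps}2p_\eps'(s)^2\,\mathcal H^{n-1}(\{d=\eps s\})\,ds
=\big(\Per(F)+o(1)\big)\int_a^b2\sqrt{W+\eps}\,dt.\qedhere
\]
\end{proof}

\subsection{A logarithmic weight}

Both $W$ and $W'$ vanish at $a$ and $b$. Hence, if $K:=\max_{[a,b]}|W''|^{1/2}$, Taylor's formula gives
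\begin{equation}\label{eq:linear}
\sqrt{W(t)}\le K\min\{t-a,\,b-t\}\qquad\forall t\in[a,b].
\end{equation}

\begin{lemma}\label{lemma:log}
For every $\delta>0$ there is $\Phi\in C^1(\R)$, with $\Phi'>0$, such that
\begin{gather}
|t-z|\le(b-a)\,\delta\,|\Phi(t)-\Phi(z)|\qquad\forall t\in[a,b],\ \forall z\in\{a,b\},\label{eq:steep}\\
\int_a^b(\Phi')^2\sqrt W\,dt\le4K\delta.\label{eq:cheap}
\end{gather}
\end{lemma}

\begin{proof}
Define $\tau>0$ by $\log(1+(b-a)/\tau)=\delta^{-3}$, and take
\[
\Phi'(t):=\frac{\delta^2}{|t-a|+\tau}+\frac{\delta^2}{|t-b|+\tau}.
\]
Each summand has integral $1/\delta$ over $[a,b]$. The first one is decreasing there, so its mean over $[a,t]$ is at least $1/((b-a)\delta)$. This proves \eqref{eq:steep} for $z=a$, and the case $z=b$ is symmetric. By \eqref{eq:linear} we have $\Phi'\sqrt W\le2K\delta^2$ on $[a,b]$. Multiplying by $\Phi'$ and integrating gives \eqref{eq:cheap}.
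\end{proof}

\section{Proof of Theorem \ref{teo:main}}\label{sec:proof}

Fix $\delta>0$, let $\Phi$ be given by Lemma~\ref{lemma:log}, and define
\[
D(u):=\int_{\R^n}\big|\Phi(u)-\Phi(\chi_E^{a,b})\big|\,dx\in[0,+\infty].
\]
Since $\Phi$ is Lipschitz on $[a,b]$, the competitors in Lemma~\ref{lemma:MM}(iii) show that
\begin{equation}\label{eq:comparison}
\limsup_{\eps\to0^+}\ \inf_X\,(E_\eps+D)\le\sigma\Per(F)+D(\chi_F^{a,b})\qquad\text{for every $F$ of finite perimeter.}
\end{equation}
The choice $F=E$ shows that the infimum is finite for small $\eps$. It is attained by the direct method. Indeed, a minimizing sequence has a subsequence converging weakly in $W^{1,2}_{\mathrm{loc}}$ and almost everywhere, the Dirichlet integral is lower semicontinuous, and Fatou's lemma applies to the other two terms.

Let $u_\eps\in X$ be a minimizer. We claim that the distribution $v_\eps(u_\eps)$ is a function satisfying
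\begin{equation}\label{eq:EL}
|v_\eps(u_\eps)|\le\Phi'(u_\eps)\qquad\text{almost everywhere},
\end{equation}
so that $G_\eps(u_\eps)$ is well defined by \eqref{def:EG}, and that
\begin{gather}
\limsup_{\eps\to0^+}E_\eps(u_\eps)\le\sigma\Per(E),\qquad
\limsup_{\eps\to0^+}\big\|u_\eps-\chi_E^{a,b}\big\|_{L^1(\R^n)}\le(b-a)\,\delta\,\sigma\Per(E),\label{eq:E}\\
\limsup_{\eps\to0^+}G_\eps(u_\eps)\le8K\delta\Per(E).\label{eq:G}
\end{gather}

\smallskip

\textsc{Proof of \eqref{eq:EL}}: Let $\zeta\in C_c^\infty(\R^n)$ and $s\ne0$. Truncating $u_\eps+s\zeta$ at the levels $a$ and $b$ produces an element of $X$. This operation increases neither $E_\eps$ nor $D$, because $W\ge0=W(a)=W(b)$ and $\Phi$ is increasing. Thus minimality yields
\[
E_\eps(u_\eps)-E_\eps(u_\eps+s\zeta)\le D(u_\eps+s\zeta)-D(u_\eps)\le\int_{\R^n}|\Phi(u_\eps+s\zeta)-\Phi(u_\eps)|\,dx.
\]
Dividing by $|s|$ and letting $s\to0$ from both sides, we get
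\[
\left|\int_{\R^n}\Big(2\eps\nabla u_\eps\cdot\nabla\zeta+\frac{W'(u_\eps)}{\eps}\,\zeta\Big)dx\right|\le\int_{\R^n}\Phi'(u_\eps)\,|\zeta|\,dx.
\]
The left-hand side is $|\langle v_\eps(u_\eps),\zeta\rangle|$, so \eqref{eq:EL} follows from the duality between $L^1$ and $L^\infty$ for the measure $\Phi'(u_\eps)\,dx$.

\smallskip

\textsc{Proof of \eqref{eq:E}}: By \eqref{eq:comparison} with $F=E$, the upper limits of both $E_\eps(u_\eps)$ and $D(u_\eps)$ are at most $\sigma\Per(E)$. Moreover $\|u_\eps-\chi_E^{a,b}\|_{L^1(\R^n)}\le(b-a)\,\delta\,D(u_\eps)$ by \eqref{eq:steep}.

\smallskip

\textsc{Proof of \eqref{eq:G}}: Choose $\eps_k\to0^+$ along which $G_\eps(u_\eps)$ tends to its upper limit, and write $u_k:=u_{\eps_k}$. By \eqref{eq:E} and Lemma~\ref{lemma:MM}(i)--(ii), we may assume that $u_k\to\chi_F^{a,b}$ almost everywhere, where $\Per(F)\le\Per(E)$. Fatou's lemma gives $D(\chi_F^{a,b})\le\liminf_kD(u_k)<+\infty$. Therefore \eqref{eq:comparison}, applied to this set $F$, implies
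\begin{equation}\label{eq:noloss}
\limsup_{k\to+\infty}E_{\eps_k}(u_k)\le\sigma\Per(F).
\end{equation}
Let $M:=\max_{[a,b]}(\Phi')^2$ and $f:=M-(\Phi')^2$, which is nonnegative on $[a,b]$. By \eqref{eq:EL},
\[
G_{\eps_k}(u_k)\le\int_{\R^n}\Phi'(u_k)^2\,e_{\eps_k}(u_k)\,dx=M\,E_{\eps_k}(u_k)-\int_{\R^n}f(u_k)\,e_{\eps_k}(u_k)\,dx.
\]
We estimate the first term on the right by \eqref{eq:noloss} and the second by Lemma~\ref{lemma:MM}(ii), obtaining
\[
\limsup_{k\to+\infty}G_{\eps_k}(u_k)\le\Per(F)\left(M\sigma-2\int_a^bf\sqrt W\,dt\right)=2\Per(F)\int_a^b(\Phi')^2\sqrt W\,dt.
\]
Now \eqref{eq:G} follows from \eqref{eq:cheap} and $\Per(F)\le\Per(E)$.

\smallskip

\textsc{Conclusion}: It remains to smooth the minimizers and to let $\delta\to0^+$. Fix $\eps$, write $u:=u_\eps$, and let $u^r:=u*\rho_r\in X\cap C^\infty(\R^n)$ be a standard mollification. As $r\to0^+$ we have $\|u^r-u\|_{L^1(\R^n)}\to0$, because $u-\chi_E^{a,b}\in L^1(\R^n)$ and $\|\chi_E*\rho_r-\chi_E\|_{L^1(\R^n)}\le r\Per(E)$. Since $W$ is Lipschitz on $[a,b]$ and $\nabla u\in L^2(\R^n)$, it follows that $e_\eps(u^r)\to e_\eps(u)$ in $L^1(\R^n)$. By \eqref{eq:EL}, $\Delta u\in L^\infty(\R^n)$, so the functions $v_\eps(u^r)$ are uniformly bounded and converge to $v_\eps(u)$ almost everywhere. Hence $E_\eps(u^r)\to E_\eps(u)$ and $G_\eps(u^r)\to G_\eps(u)$.

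Taking $r$ small enough in terms of $\eps$ and $\delta$, we obtain for each $\delta>0$ a family in $X\cap C^\infty(\R^n)$ that satisfies \eqref{eq:E} and \eqref{eq:G}. If we let $\delta$ tend to zero sufficiently slowly as $\eps\to0^+$, we get a family, still denoted by $\{u_\eps\}$, with
\[
\big\|u_\eps-\chi_E^{a,b}\big\|_{L^1(\R^n)}\to0,\qquad G_\eps(u_\eps)\to0,\qquad\limsup_{\eps\to0^+}E_\eps(u_\eps)\le\sigma\Per(E).
\]
By Lemma~\ref{lemma:MM}(ii), $E_\eps(u_\eps)$ then converges to $\sigma\Per(E)$. \qed

\begin{remark}
One can see at which point the argument fails for $\widehat G_\eps$, as it must by \cite{RS}. Replacing $e_\eps(u)$ by $1/\eps$ formally turns the weight $\sqrt W$ in \eqref{eq:cheap} into a multiple of $1/\sqrt W$. For this weight Lemma~\ref{lemma:log} is false, since the Cauchy-Schwarz inequality gives
\[
\int_a^b\frac{(\Phi')^2}{\sqrt W}\,dt\ge\frac2\sigma\,\big(\Phi(b)-\Phi(a)\big)^2.
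\]
\end{remark}

\end{document}
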